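# The multifractal formalism for Birkhoff averages by two counting arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Climenhaga's theorem relating pressure to the entropy spectrum of Birkhoff averages. It applies to any continuous map of a compact metric space and allows discontinuous potentials. Birkhoff's theorem is the only ergodic theorem used. The proof needs neither the Shannon–McMillan–Breiman theorem, nor the variational principle, nor the ergodic decomposition. We also correct the higher-order smoothness clause of the original statement.

## 1. The theorem

Let $f$ be a continuous map of a nonempty compact metric space $X$. Let $\mathcal M_f$ be the set of invariant Borel probability measures, and let $h(\mu)$ be the entropy of $\mu\in\mathcal M_f$. The Bowen balls are the open sets
$$B_n(x,\delta)=\{y: d(f^kx,f^ky)<\delta\text{ for }0\le k\le n\}.$$

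For nonempty $Y\subset X$, let $h_{\rm top}(Y,\delta)$ be the infimum of those $s>0$ with the following property: for every $N$ there are countable covers of $Y$ by balls $B_{n_i}(x_i,\delta)$, with $x_i\in Y$ and $n_i\ge N$, for which $\sum_i e^{-sn_i}$ is arbitrarily small. Bowen's entropy is $h_{\rm top}(Y)=\sup_{\delta>0}h_{\rm top}(Y,\delta)$. We put $h_{\rm top}(\emptyset)=-\infty$.

Throughout, $\varphi\colon X\to\mathbb R$ is a **bounded Borel function whose set of discontinuities is null for every $\mu\in\mathcal M_f$**. This includes the class $\mathcal A_f$ of [C1], where the closure of that set must be null. Write $S_n\varphi=\sum_{k<n}\varphi\circ f^k$ and
$$K_\alpha=\{x: \tfrac1nS_n\varphi(x)\to\alpha\},\qquad \mathcal B(\alpha)=h_{\rm top}(K_\alpha),$$
$$T(q)=\sup_{\mu\in\mathcal M_f}\Big(h(\mu)+q\int\varphi\,d\mu\Big),\qquad L(\alpha)=\inf_{q\in\mathbb R}\big(T(q)-q\alpha\big).$$
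A measure attaining the supremum is an *equilibrium state* for $q\varphi$. The function $T$ is either finite and convex, or identically $+\infty$.

**Theorem** (Climenhaga [C1, Theorem 2.1]).

**I.** $T(q)=\sup_\alpha(\mathcal B(\alpha)+q\alpha)$ for every $q\in\mathbb R$.

**II.** Let $\alpha_{\min}$ and $\alpha_{\max}$ be the infimum and supremum of $\{\alpha: T(q)\ge q\alpha\text{ for all }q\}$. Then $K_\alpha=\emptyset$ for $\alpha<\alpha_{\min}$ and for $\alpha>\alpha_{\max}$.

**III.** Suppose that $T$ is $C^r$ on $(q_1,q_2)$, where $r\ge1$, and that $q\varphi$ has an equilibrium state for each $q$ in this interval. Put $\alpha_1=D^+T(q_1)$ and $\alpha_2=D^-T(q_2)$. The following hold on $(\alpha_1,\alpha_2)$.

- (a) $\mathcal B=L$, and $\mathcal B$ is strictly concave.
- (b) Call $\alpha$ *exceptional* if $T$ is affine with slope $\alpha$ on some interval. On the set of non-exceptional points, $\mathcal B'$ exists and is continuous.
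- (c) If $r\ge2$ and $\alpha=T'(q)$, then $\mathcal B$ is $C^r$ near $\alpha$ if and only if $T''(q)>0$.

In [C1], $C^r$ smoothness is asserted at every non-exceptional point. Section 6 shows that this is false for $r\ge2$, and (c) is the exact replacement. Everything else is proved as stated there. In particular, we do not assume finite entropy in I and II, or upper semicontinuity of entropy anywhere.

### Previous proofs

The proof in [C1] has three substantial inputs.

1. **Misiurewicz's construction** of invariant measures from separated sets [M], quoted from the proof of the variational principle in [W]. It is applied to approximate level sets through their capacity entropies.
2. **Bowen's inequality** $h(\mu)\le h_{\rm top}(Y)$ for $\mu(Y)=1$ [B, Theorem 1]. Its standard proofs use the Shannon–McMillan–Breiman theorem or the Brin–Katok formula.
3. **The ergodic decomposition**, together with the integral formula for entropy. This is used to restrict the supremum defining $T$ to ergodic measures, and to obtain ergodic equilibrium states.

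The shortest route I know from the literature replaces the first input by [B, Theorem 2], as is done for level sets in [FLP]. That theorem bounds by $t$ the entropy of the set of points having an empirical limit measure of entropy at most $t$. Its proof counts blocks with prescribed frequencies. The other two inputs remain.

For continuous potentials, related results are due to Barreira and Saussol [BS], Feng and Huang [FH], and Climenhaga [C2]. Feng and Huang also treat asymptotically subadditive potentials.

### What is new

We derive the theorem from two inequalities:
$$\mathcal B(\alpha)\le\sup\Big\{h(\mu):\mu\in\mathcal M_f,\ \int\varphi\,d\mu=\alpha\Big\},$$
$$h(\mu)\le\int u\big(\lim\tfrac1nS_n\varphi\big)\,d\mu\qquad\text{for Borel majorants }u\ge\mathcal B .$$
Both could be deduced from the classical results above. We prove them from the definitions instead.

The main new point is a direct proof of the second inequality for **every** invariant measure, by a one-line recursion. It replaces inputs 2 and 3 together. Parts I and III then follow from two choices of $u$. The first inequality reduces to the fact that transition probabilities sum to one, which replaces input 1. No ergodic measures, separated sets or capacity entropies occur in the proof.

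Several devices are borrowed. Compact subsets of partition cells, and partitions with null boundaries, are used as in [M]. Markov approximation, and the recursion for counting messages made of blocks of unequal lengths, go back to Shannon [S]. Reading a cover as a code is familiar from algorithmic complexity; see [GHR].

## 2. Notation and tools

Partitions are finite and Borel. For a partition $\xi$, put $\xi^n=\bigvee_{k<n}f^{-k}\xi$. The *$\xi$-name* of $x$ is the sequence of cells containing $x,fx,f^2x,\dots$. Recall that $h(\mu)=\sup_\xi\lim_n\frac1nH_\mu(\xi^n)$.

Let $Z=\bigcup_\alpha K_\alpha$, and let $a(x)=\lim\frac1nS_n\varphi(x)$ for $x\in Z$. The set $Z$ is Borel and $f(Z)\subset Z$. The function $a$ is bounded and Borel, and $a\circ f=a$.

We use the following textbook facts.

- **Birkhoff's theorem.** If $\mu\in\mathcal M_f$, then $\mu(Z)=1$ and $\int a\,d\mu=\int\varphi\,d\mu$.
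- **Lusin's theorem.** Finitely many real Borel functions on a Borel set of full measure have continuous restrictions to a compact subset of measure arbitrarily close to $1$.
- **Weak\* convergence.** The probability measures on $X$ form a compact metrizable space, in which $\mathcal M_f$ is closed and nonempty. All limit points of $\mathcal E_n(x)=\frac1n\sum_{k<n}\delta_{f^kx}$ are invariant. If $g$ is bounded, Borel and continuous $\mu$-almost everywhere, then $\nu\mapsto\int g\,d\nu$ is continuous at $\mu$.
- **Entropy of partitions.** We use the chain rule, subadditivity, and the bound $\log N$ for the entropy of a distribution on $N$ points.

## 3. The first count

**Lemma 1.** *If $K_\alpha\ne\emptyset$, then $\mathcal M_\alpha=\{\mu\in\mathcal M_f:\int\varphi\,d\mu=\alpha\}$ is nonempty, and $\mathcal B(\alpha)\le\sup_{\mu\in\mathcal M_\alpha}h(\mu)$.*

*Proof.* The map $\nu\mapsto\int\varphi\,d\nu$ is continuous at every invariant measure. Hence $\mathcal M_\alpha$ is compact, and it contains all limit points of $\mathcal E_n(x)$ for every $x\in K_\alpha$. We may assume that the supremum is finite. Fix $s$ larger than it, and fix $\delta>0$.

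Let $\mu\in\mathcal M_\alpha$. Cover $X$ by finitely many balls of radius less than $\delta/2$ with $\mu$-null boundaries, and let $\xi$ be the partition they generate. By the chain rule, the averages of the numbers $H_\mu(\xi\mid f^{-1}\xi^m)$ converge to $\lim\frac1nH_\mu(\xi^n)<s$. So $H_\mu(\xi\mid f^{-1}\xi^m)<s$ for some $m\ge1$.

Consequently there are positive transition probabilities $p(A_0\mid A_1\dots A_m)$ on the alphabet $\xi$ such that the function
$$I(x)=-\log p(A_0\mid A_1\dots A_m),\qquad A_0A_1\dots\text{ the $\xi$-name of }x,$$
satisfies $\int I\,d\mu<s$. Indeed, take the conditional probabilities of $\mu$, chosen arbitrarily on null conditions, and mix in a small multiple of the uniform distribution.

The function $I$ is bounded. It is continuous $\mu$-almost everywhere, because $f$ is continuous and $\mu$ is invariant. Hence $\int I\,d\nu<s$ for all $\nu$ in an open neighbourhood $U_\mu$ of $\mu$.

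Summing first over $A_0$, then over $A_1$, and so on, gives
$$\sum_{A_0,\dots,A_{n+m-1}\in\xi}\ \prod_{k=0}^{n-1}p(A_k\mid A_{k+1}\dots A_{k+m})=|\xi|^m.\tag{1}$$
If $\mathcal E_n(x)\in U_\mu$, the term of (1) given by the name of $x$ equals $e^{-S_nI(x)}>e^{-ns}$. Thus $\{x:\mathcal E_n(x)\in U_\mu\}$ meets at most $|\xi|^me^{ns}$ cells of $\xi^{n+m}$. Each such cell lies in $B_n(y,\delta)$ for any of its points $y$.

Cover $\mathcal M_\alpha$ by finitely many sets $U_\mu$, with union $U$. Then $Y_n=\{x\in K_\alpha:\mathcal E_n(x)\in U\}$ is covered by at most $ce^{ns}$ balls $B_n(y,\delta)$ centred in $K_\alpha$, with $c$ independent of $n$.

Every $x\in K_\alpha$ lies in $Y_n$ for all large $n$. So $K_\alpha=\bigcup_{n\ge N}Y_n$ for every $N$. For $t>s$ we have $\sum_{n\ge N}ce^{ns}e^{-nt}\to0$ as $N\to\infty$. Hence $h_{\rm top}(K_\alpha,\delta)\le s$, which proves the lemma. ∎

## 4. The second count

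**Lemma 2.** *Let $u\colon\mathbb R\to[-\infty,\infty)$ be a Borel function such that $u\ge\mathcal B$ and $u\circ a$ is bounded. Then*
$$h(\mu)\le\int u\circ a\,d\mu\qquad\text{for every }\mu\in\mathcal M_f.$$

The idea is to describe an orbit using a finite cover of a large compact set $C$. When the orbit is in $C$, one Bowen ball of the cover describes its next stretch. When it is outside $C$, we record its cell directly. This costs little entropy because $X\setminus C$ has small measure.

*Proof.* Put $w=u\circ a\ge0$. Fix a partition $\xi$ and $\varepsilon>0$.

**Step 1: a compact set.** By Lusin's theorem, choose a compact $C\subset Z$ on which $a$, $w$ and the indicators of the cells of $\xi$ are continuous. Take $\mu(C)$ so close to $1$ that the partition
$$\eta=\{C\}\cup\{A\setminus C:A\in\xi\}$$
has $H_\mu(\eta)<\varepsilon$. The sets $A\cap C$, $A\in\xi$, are disjoint and compact. So there is $\delta>0$ such that:

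$(*)$ *Two points in the same cell of $\eta$, at distance less than $2\delta$, lie in the same cell of $\xi$.*

**Step 2: finitely many covers.** We claim that $Z$ has a partition $\zeta=\{Z_0,\dots,Z_l\}$ with $f(Z_j)\subset Z_j$, and that there are numbers $s_j\ge0$, such that:

- (i) $s_j\le w+2\varepsilon$ on $Z_j$;
- (ii) $C\cap Z_j$ is covered by finitely many balls $B_{n_i}(x_i,\delta)$ with $n_i\ge1$ and $\sum_ie^{-s_jn_i}\le1$.

Let $\alpha\in a(C)$. The set $C\cap K_\alpha$ is compact, and $u(\alpha)+\varepsilon>h_{\rm top}(K_\alpha,\delta)$. So $C\cap K_\alpha$ has a cover as in (ii) with exponent $u(\alpha)+\varepsilon$. Let $V_\alpha$ be the union of this cover. The set
$$E_\alpha=\{x\in C: x\notin V_\alpha\ \text{ or }\ w(x)\le u(\alpha)-\varepsilon\}$$
is compact and misses $K_\alpha$. Hence $\mathbb R\setminus a(E_\alpha)$ is an open neighbourhood of $\alpha$.

By compactness, $a(C)$ splits into Borel sets $J_1,\dots,J_l$, where $J_j$ lies in the neighbourhood belonging to some $\beta_j\in a(C)$. Put $Z_j=a^{-1}(J_j)$ and $s_j=u(\beta_j)+\varepsilon$. Since $Z_j$ misses $E_{\beta_j}$, (ii) holds, and (i) holds on $C\cap Z_j$. Every point of $Z_j$ shares its value of $a$, and hence of $w$, with a point of $C\cap Z_j$. So (i) holds on all of $Z_j$.

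The remaining set $Z_0=a^{-1}(\mathbb R\setminus a(C))$ misses $C$. Give it $s_0=0$ and the empty cover. This proves the claim. Let $M\ge1$ bound all the lengths $n_i$ in these finitely many covers.

**Step 3: the recursion.** Fix $j$ and its cover. For $n\ge1$, let $N(n)$ be the maximum, over $D\in\eta^n$, of the number of $\xi$-names of length $n$ of points of $D\cap Z_j$. Put $N(n)=1$ for $n\le0$. We claim that for $n\ge 1$,
$$N(n)\le\max\Big\{N(n-1),\ \sum_iN(n-n_i)\Big\}.\tag{2}$$

Fix $D\in\eta^n$. For $k<n$, the set $f^k(D\cap Z_j)$ lies in $D'\cap Z_j$ for a single $D'\in\eta^{n-k}$. So there are at most $N(n-k)$ possibilities for what follows the first $k$ letters of a name. For $k\ge n$ this is trivially true.

- If $D\subset A\setminus C$ with $A\in\xi$, the first letter is $A$. There are then at most $N(n-1)$ names.
- If $D\subset C$, the balls cover $D\cap Z_j$. By $(*)$, all points of $D\cap B_{n_i}(x_i,\delta)$ share their first $\min(n,n_i)$ letters. The $i$-th ball therefore contributes at most $N(n-n_i)$ names.

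This proves (2). Since $s_j\ge0$ and $\sum_ie^{-s_jn_i}\le1$, induction gives
$$N(n)\le e^{s_j(n+M)}\qquad(n\ge-M).$$

**Step 4: entropy.** By Birkhoff's theorem, $\zeta$ partitions a set of full measure. Step 3 gives
$$
\begin{aligned}
H_\mu(\xi^n)&\le H_\mu(\zeta)+H_\mu(\eta^n)+H_\mu(\xi^n\mid\zeta\vee\eta^n)\\
&\le H_\mu(\zeta)+n\varepsilon+(n+M)\sum_j\mu(Z_j)s_j .
\end{aligned}
$$
By (i), $\lim\frac1nH_\mu(\xi^n)\le\int w\,d\mu+3\varepsilon$. Since $\xi$ and $\varepsilon$ were arbitrary, the lemma follows. ∎

## 5. Proof of the theorem

Every $\mu\in\mathcal M_\alpha$ satisfies $h(\mu)\le T(q)-q\alpha$ for all $q$. So Lemma 1 gives
$$0\le\mathcal B(\alpha)\le L(\alpha)\le T(0)\qquad\text{whenever }K_\alpha\neq\emptyset.\tag{3}$$
In particular, $\mathcal B\le L$ everywhere.

**Part I.** Let $G=\sup_\alpha(\mathcal B(\alpha)+q\alpha)$. Then $G\le T(q)$ by (3), and $G>-\infty$ because $Z\ne\emptyset$. If $G=+\infty$, we are done. Otherwise apply Lemma 2 with $u(\alpha)=G-q\alpha$. It gives $h(\mu)\le G-q\int\varphi\,d\mu$ for every $\mu\in\mathcal M_f$. Hence $T(q)\le G$.

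**Part II.** If $K_\alpha\neq\emptyset$, then $L(\alpha)\ge0$ by (3). That is, $T(q)\ge q\alpha$ for all $q$, so $\alpha_{\min}\le\alpha\le\alpha_{\max}$.

**Part III(a).** Let $\alpha\in(\alpha_1,\alpha_2)$. By the intermediate value theorem, there is $q=q_\alpha\in(q_1,q_2)$ with $T'(q)=\alpha$. Then
$$L(\beta)+q\beta<T(q)\qquad\text{for all }\beta\ne\alpha.\tag{4}$$
Indeed, "$\le$" holds by the definition of $L$. Equality would mean that $p\mapsto T(p)-p\beta$ is minimal at $q$, which forces $\beta=T'(q)$.

Put $u(\beta)=L(\beta)$ for $\beta\ne\alpha$, and $u(\alpha)=\mathcal B(\alpha)$. The function $u$ is Borel because $L$ is upper semicontinuous. By (3), it satisfies the other hypotheses of Lemma 2. For an equilibrium state $\nu$ of $q\varphi$, we obtain
$$T(q)=h(\nu)+q\int\varphi\,d\nu\le\int(u\circ a+qa)\,d\nu .$$
So the integrand is at least $T(q)$ at some $x\in Z$. By (4), $a(x)=\alpha$. Hence $\mathcal B(\alpha)\ge T(q)-q\alpha\ge L(\alpha)$, and therefore
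$$\mathcal B(\alpha)=L(\alpha)=T(q)-q\alpha.$$

Now (4) reads
$$\mathcal B(\beta)<\mathcal B(\alpha)-q_\alpha(\beta-\alpha)\qquad\text{for distinct }\alpha,\beta\in(\alpha_1,\alpha_2),\tag{5}$$
for any choice of $q_\alpha$. Thus $\mathcal B$ has a strict supporting line at every point, so it is strictly concave.

**Part III(b).** Apply (5) also with $\alpha$ and $\beta$ exchanged. This shows that $(\mathcal B(\beta)-\mathcal B(\alpha))/(\beta-\alpha)$ lies between $-q_\alpha$ and $-q_\beta$.

If $\alpha$ is not exceptional, then $q_\alpha$ is the only solution of $T'=\alpha$. Since $T'$ is monotone, $q_\beta\to q_\alpha$ as $\beta\to\alpha$. Hence $\mathcal B'(\alpha)=-q_\alpha$, and this derivative is continuous on the non-exceptional set.

**Part III(c).** If $T''(q)>0$, the inverse function theorem shows that $\mathcal B'=-(T')^{-1}$ is $C^{r-1}$ near $\alpha$.

Conversely, suppose that $\mathcal B$ is $C^2$ near $\alpha$. By (5), $\mathcal B'(T'(p))=-p$ for $p$ near $q$. Differentiating gives $\mathcal B''(\alpha)T''(q)=-1$. So $T''(q)\neq0$, and convexity gives $T''(q)>0$. ∎

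The proof that $\mathcal B(\alpha)=L(\alpha)$ used differentiability and an equilibrium state only at the single parameter $q$. For continuous potentials, this pointwise form appears in [C2].

## 6. Why the smoothness clause needs correcting

This section is not used in the proof. It relies on one further classical fact [MS]: for $1<\lambda\le2$, the tent map $x\mapsto\lambda\min(x,1-x)$ of $[0,1]$ has an invariant measure of entropy $\log\lambda$, and none of larger entropy.

Let $X=[-\frac12,\frac12]\times[0,1]$ and $b(t)=\log2-\frac34|t|^{4/3}$. Then $0<b\le\log 2$ on $[-\frac12,\frac12]$. Put
$$f(t,x)=\big(t,\ e^{b(t)}\min(x,1-x)\big),\qquad\varphi(t,x)=t.$$
For $|\alpha|\le\frac12$, the level set $K_\alpha$ is the fibre $\{\alpha\}\times[0,1]$. Part I, applied to this fibre with the zero potential, gives $\mathcal B(\alpha)=b(\alpha)$. Applied to $X$ and $\varphi$, it then gives
$$T(q)=\max_{|t|\le1/2}\big(b(t)+qt\big)=\log2+\tfrac14q^4\qquad(|q|<\tfrac12).$$
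The maximum is attained at $t=q^3$. A measure of maximal entropy on that fibre is an equilibrium state for $q\varphi$.

Thus the hypotheses of Part III hold on $(-\frac12,\frac12)$ for every $r$, and no point of $(\alpha_1,\alpha_2)=(-\frac18,\frac18)$ is exceptional. Yet $\mathcal B(\alpha)=\log2-\frac34|\alpha|^{4/3}$ is not $C^2$ at $0$. By the realization theorem of Hou, Lin and Tian [HLT, Theorem A], the same spectrum also occurs for a continuous potential on the full two-shift.
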